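\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Sf}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{pro}[thm]{Problem}

\title{Nearly optimal satisfying sequences for rainbow partite matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence $f_1,\ldots,f_s$ is \emph{satisfying} if any families $\F_1,\ldots,\F_s\subset[n]^k$ with $|\F_i|>f_i$ have pairwise disjoint representatives. Kiselev and Kupavskii conjectured that $f_i=in^{k-1}$ is always satisfying. Kupavskii and Popova proved this when $n$ exceeds both $8s^2$ and a quantity that grows with $k$. We show that the true threshold is $n=\Theta(s^2)$ for every $k\ge2$: the conjecture holds for all large $n\ge5s^2$ and fails whenever $s<n\le cs^2$. On the other hand, $f_i=(i+C\log^3s)n^{k-1}$ is satisfying for all $n,s,k$. For $s$ comparable to $n$, earlier bounds had $\sqrt{s\log s}$ in place of $\log^3s$. We also solve the corresponding problem for progressions truncated at $(s-1)n^{k-1}$, up to an error $O(\log^4s)n^{k-1}$. The main tool is a random perfect matching whose discrepancy is polylogarithmic in $n$ and independent of $k$.
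\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$. We regard $x\in[n]^k$ as an \emph{edge} with vertices $(1,x_1),\ldots,(k,x_k)$, so two edges are disjoint if they differ in every coordinate. A \emph{hyperplane} is the family of all edges through one vertex, and a \emph{perfect matching} consists of $n$ pairwise disjoint edges. The \emph{mass} of a function $f$ on $[n]^k$ is $\mu(f)=n^{1-k}\sum_xf(x)$, and the mass of a family is $\mu(\F)=|\F|/n^{k-1}$. Throughout, $k\ge2$ and $2\le s\le n$. Logarithms without a base are natural, and all constants, including those in $O(\cdot)$, are absolute.

A \emph{rainbow matching} for $\F_1,\ldots,\F_s\subset[n]^k$ is a choice of pairwise disjoint edges, one from each family. Families without one are \emph{cross-dependent}. A sequence $f_1,\ldots,f_s$ is \emph{satisfying} if there are no cross-dependent families with $|\F_i|>f_i$ for all $i$.

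The subject grew out of a rainbow $k$-partite version of the Erd\H os Matching Conjecture \cite{E}. Aharoni and Howard \cite{AH} conjectured that the constant sequence $(s-1)n^{k-1}$ is satisfying, and proved it for $k\le3$. Kiselev and Kupavskii \cite{KK} proved it for $s>470$ and all $n,k$. They also showed that $(i+C\sqrt{s\log s})n^{k-1}$ is satisfying, and proposed that the error term can be dropped.

\begin{conj}[\cite{KK}]\label{conj}
The sequence $f_i=in^{k-1}$ is satisfying.
\end{conj}

Let $\gamma=\gamma(n,s,k)$ be the least real number for which $f_i=(i-1+\gamma)n^{k-1}$ is satisfying. Trivially $\gamma\le n$, and Conjecture~\ref{conj} says that $\gamma\le1$. Kupavskii and Popova \cite{KP} proved the conjecture for
\[
n\ge\max\{8s^2,\ 2^8s^{3/2}\log_2^{3/2}(sk)\}.
\]
They expected this restriction to be an artifact of their proof, and asked for the value of $\gamma$. For larger $s$, Saengrungkongka \cite{S} proved
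\[
\gamma\le1+\max\Big\{k^2s\sqrt{8\log(2ks)/n},\ 8k\log(2ks)\Big\},
\]
as well as a variant with a better dependence on $k$ in a smaller range of $s$. When $s$ is comparable to $n$, none of these bounds is below the order $\sqrt{s\log s}$, even for $k=2$.

Our first two results determine, up to a constant factor, where Conjecture~\ref{conj} holds.

\begin{thm}\label{thmcounter}
There is a constant $C$ such that the sequence $f_i=(i+\frac1{400})n^{k-1}$ is not satisfying whenever $k\ge2$ and $C\sqrt n\le s<n$. In particular, Conjecture~\ref{conj} is false for every $k\ge2$.
\end{thm}

\begin{thm}\label{thmfree}
If $n>160s\log_2n$, then for every $k$ we have
\[
\gamma\le\frac{4s^2}n+\frac{2^{22}s^3\log_2^3n}{n^2}.
\]
In particular, there is a constant $n_0$ such that $f_i=in^{k-1}$ is satisfying for all $k$ and all $n\ge\max\{5s^2,n_0\}$.
\end{thm}

The obstruction behind Theorem~\ref{thmcounter} is arithmetic; see Section~\ref{seccounter}. In Section~\ref{secglue} we show that one may essentially assume $k=n^4$, which reduces Theorem~\ref{thmfree} to a result of \cite{KP}.

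Our main theorem says that the conjecture never fails by much.

\begin{thm}\label{thmmain}
There is a constant $C$ such that $\gamma\le C\min\{s^2/n,\ \log^3s\}$ for all $n,s,k$. In particular, $f_i=(i+C\log^3s)n^{k-1}$ is always satisfying.
\end{thm}

An example in \cite[Section 2]{KP} gives $\gamma\ge\lfloor s^2/4\rfloor/n$ for $n\ge s^2/2$. Thus $\gamma=\Theta(s^2/n)$ in that range, uniformly in $k$. In the range of Theorem~\ref{thmcounter}, the value of $\gamma$ is determined up to a factor $O(\log^3s)$. For small $k$, a short argument in Section~\ref{secsmall} gives the better bound $\gamma=O(k^2\log s)$.

The proofs in \cite{KK,S} intersect the families with a uniformly random perfect matching, and such intersections can fluctuate by about $\sqrt s$. In Section~\ref{secbal} we construct another random perfect matching, which is still unbiased but follows prescribed statistics much more closely. In Section~\ref{sechall} we find statistics that control Hall's condition.

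The same tool applies to truncated progressions. The other main result of \cite{KP} is that $\min\{s-1,i+C\sqrt{s\log s}\}n^{k-1}$ is satisfying for $C\ge20$, $s>s_0(C)$ and $n>\frac{3k}C\sqrt{s/\log s}$. Put
\[
\beta=(s-1)\big(1-(1-1/n)^{k-1}\big).
\]
Another example in \cite[Section 2]{KP} shows that $\min\{s-1,i-1+\beta'\}n^{k-1}$ is not satisfying for any $\beta'<\beta$. We prove that this example is nearly optimal.

\begin{thm}\label{thmtrunc}
There are constants $C,s_0$ such that the sequence
\[
f_i=\min\{s-1,\ i+\beta+C\log^4s\}\,n^{k-1}
\]
is satisfying for all $n\ge s\ge s_0$ and all $k$.
\end{thm}

Since $\beta\le ks/n$, this contains the result of \cite{KP} just quoted. The proof is in Section~\ref{secstab}.

\section{A counterexample: proof of Theorem~\ref{thmcounter}}\label{seccounter}

We give weights to the vertices, and each family consists of all sufficiently heavy edges. Every perfect matching has the same total weight. We shall arrange that this total exceeds the combined demand of the families by exactly $1$, while no two edge weights differ by $1$.

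The vertex weights are taken from the set
\[
A=\{0,3,6,12,24,48,96,192\}\cup\{64,128\}.
\]
Put $A^*=A\setminus\{0\}$. Let $0=t_0<t_1<\dots<t_m=384$ be the elements of $A+A$, and let $g\in\Z^m$ be the vector of gaps $g_\ell=t_\ell-t_{\ell-1}$.

\begin{cla}\label{clagap}
Every gap is at least $2$, and the greatest common divisor of the gaps is $1$.
\end{cla}
\begin{proof}
Let $E=\{0,1,2,4,8,16,32,64\}$. The multiples of $3$ in $A+A$ have the form $3u$, where $u$ has at most two ones in binary. The other elements are $3(21+e)+1$ and $3(43+e)-1$ with $e\in E$. The numbers $21+e$ and $43+e$ are
\[
21,22,23,25,29,37,53,85\qquad\text{and}\qquad43,44,45,47,51,59,75,107,
\]
and each has at least three ones in binary. So no multiple of $3$ in $A+A$ is adjacent to another element. Two adjacent non-multiples would give $e-e'=21$ with $e,e'\in E$, which is impossible. Finally, both $3$ and $64$ are sums of gaps.
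\end{proof}

For $a,b\in A$ define $D^{ab}\in\Z^m$ by
\[
D^{ab}_\ell=\one[a+b\ge t_\ell]-\one[a\ge t_\ell]-\one[b\ge t_\ell].
\]
This vector is zero if $a=0$ or $b=0$.

\begin{cla}\label{claspan}
The real span of the vectors $D^{ab}$, $a,b\in A^*$, is $g^\perp$.
\end{cla}
\begin{proof}
Given $h\in\R^m$, define $\varphi$ on $A+A$ by $\varphi(t_\ell)=h_1+\dots+h_\ell$. Then $\langle h,D^{ab}\rangle=\varphi(a+b)-\varphi(a)-\varphi(b)$, which vanishes for $h=g$. Conversely, suppose that it vanishes for all $a,b$. Then $\varphi(3\cdot2^j)=2^j\varphi(3)$ for $j\le6$, $\varphi(128)=2\varphi(64)$ and $\varphi(192)=3\varphi(64)$. Hence $\varphi(t)=t\varphi(3)/3$ on $A$, and therefore on $A+A$. So $h$ is a multiple of $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcounter}]
Choose $y\in\Z^m$ with $\langle g,y\rangle=1$. Since $\sum g_\ell=384$, Claim~\ref{claspan} gives reals $z_{ab}$ with
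\[
\sum_{a,b\in A^*}z_{ab}D^{ab}=\tfrac1{384}(1,\ldots,1)-y.
\]
Take $18$ distinct primes $p_a,p'_b$, where $a,b\in A^*$. The numbers $\sqrt{p_ap'_b}$ together with $1$ are linearly independent over $\mathbb Q$. By Kronecker's theorem, a suitable positive integer $N$ makes all the numbers $N\sqrt{p_ap'_b}$ as close as we wish to the respective $z_{ab}$ modulo $1$. Put $\alpha_a=N\sqrt{p_a}$ and $\alpha'_b=\sqrt{p'_b}$, and fix $N$ so that every coordinate of $\sum\alpha_a\alpha'_bD^{ab}$ has fractional part in the open interval $(\frac1{400},\frac1{300})$.

By increasing $C$, we may assume that $n$ is large. For $a,b\in A^*$, give weight $a$ to $n_a=\lfloor\alpha_a\sqrt n\rfloor$ vertices of the first part, and weight $b$ to $n'_b=\lfloor\alpha'_b\sqrt n\rfloor$ vertices of the second part. All other vertices get weight $0$. Let $W(x)$ be the total weight of an edge $x$, and put $\G_\ell=\{x:W(x)\ge t_\ell\}$. Then
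\[
\mu(\G_\ell)=\sum_{a\ge t_\ell}n_a+\sum_{b\ge t_\ell}n'_b+\sum_{a,b\in A^*}\frac{n_an'_b}nD^{ab}_\ell.
\]
As $n_an'_b/n\to\alpha_a\alpha'_b$, for large $n$ we have $\mu(\G_\ell)=N_\ell+\varepsilon_\ell$ with integers $N_1\ge\dots\ge N_m\ge0$ and $\varepsilon_\ell\in(\frac1{400},\frac1{300})$. Also, $N_1\le\sum n_a+\sum n'_b\le C\sqrt n\le s$ if $C$ is large enough.

For $i\le N_1$ put $\F_i=\G_\ell$, where $\ell$ is the largest index with $N_\ell\ge i$. For $N_1<i\le s$ put $\F_i=[n]^k$. Since $s<n$, we have $\mu(\F_i)>i+\frac1{400}$ for all $i$.

Suppose that there is a rainbow matching, and extend it to a perfect matching $\M$. We have $\F_i\subset\G_\ell$ for $i\le N_\ell$, so $d_\ell=|\M\cap\G_\ell|-N_\ell$ is a nonnegative integer. Both $\sum_{x\in\M}W(x)$ and $\mu(W)$ equal the total weight of all vertices. Since $W=\sum g_\ell\one_{\G_\ell}$, this gives
\[
\sum_\ell g_\ell d_\ell=\sum_\ell g_\ell\varepsilon_\ell\in\Big(\frac{384}{400},\frac{384}{300}\Big).
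\]
By Claim~\ref{clagap}, the left-hand side is either $0$ or at least $2$, a contradiction.
\end{proof}

\section{Gluing coordinates: proof of Theorem~\ref{thmfree}}\label{secglue}

We use the standard orthogonal decomposition $f=\sum_{S\subset[k]}f_S$ of a function on $[n]^k$; see \cite[Chapter 8]{OD}. Here $f_S$ depends only on the coordinates in $S$ and has mean zero in each of them. We write $\|f\|^2=\E_xf(x)^2$, with $x$ uniform.

Put $\tau=-1/(n-1)$. If $(x,x')$ is uniform among the pairs of edges that differ exactly in the coordinates from $Q\subset[k]$, then $\E[f_S(x')\mid x]=\tau^{|S\cap Q|}f_S(x)$. Hence
\begin{equation}\label{eqcorr}
\E f(x)f(x')=\sum_S\tau^{|S\cap Q|}\|f_S\|^2.
\end{equation}

\begin{lem}\label{lemglue}
For $n\ge3$ and every $k$ we have $\gamma(n,s,k)\le\gamma(n,s,n^4)+1/n$.
\end{lem}
\begin{proof}
Put $K=n^4$. Choose a map $\sigma:[k]\to[K]$ and permutations $\pi_1,\ldots,\pi_k$ of $[n]$, uniformly and independently. Define $\phi:[n]^K\to[n]^k$ by $\phi(z)_j=\pi_j(z_{\sigma(j)})$. This map sends disjoint edges to disjoint edges.

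Let $f$ be the indicator of a family $\F\subset[n]^k$. The mass of $\phi^{-1}(\F)$ in $[n]^K$ is $X=n\E_zf(\phi(z))$, and $\E X=\mu(\F)$. Apply \eqref{eqcorr} to $(\phi(z),\phi(z'))$ with $\sigma,z,z'$ fixed, and then average over independent uniform $z,z'$. We get
\[
\operatorname{Var}X=n^2\sum_{S\ne\emptyset}\|f_S\|^2\ \E_\sigma\prod_{u\in[K]}\lambda\big(|S\cap\sigma^{-1}(u)|\big),\qquad\lambda(t)=\frac1n+\frac{n-1}n\tau^t.
\]
Here $\lambda(0)=1$, $\lambda(1)=0$, and $0\le\lambda(t)\le1/(n-1)$ for $t\ge1$.

Fix $j\in S$ and condition on the restriction of $\sigma$ to $S\setminus\{j\}$. Suppose that it takes $h$ different values. The product vanishes unless $\sigma(j)$ is one of these values, so its conditional expectation is at most $\frac hK(n-1)^{-h}\le\frac1{K(n-1)}$. Since $\sum_{S\ne\emptyset}\|f_S\|^2\le1/4$, we obtain $\operatorname{Var}X\le n/(2K)$. By Chebyshev's inequality, $\Pp[|X-\mu(\F)|\ge1/n]\le1/(2n)$.

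Thus, given $s\le n$ families, some $\phi$ changes each of their masses by less than $1/n$. A rainbow matching for the preimages is mapped by $\phi$ to a rainbow matching for the original families.
\end{proof}

We now quote two results proved by spread approximation. Part (b) will be used in Section~\ref{secstab}. In it the empty set is allowed, and it is disjoint from every set, itself included.

\begin{thm}[Kupavskii, Popova {\cite[Section 3]{KP}}]\label{thmKP}
Suppose that $\rho:=2^5s\log_2(sk)<n$.
\begin{itemize}
\item[(a)] We have $\gamma(n,s,k)\le4(s-1)^2/n+\rho^3/n^2$.
\item[(b)] Let $\F_1,\ldots,\F_s\subset[n]^k$ be cross-dependent. Then there are families $\Sf_1,\ldots,\Sf_s$ of vertex sets of size at most $2$ that have no pairwise disjoint representatives and satisfy the following. Each $\Sf_i$ has at most $4(s-1)^2$ sets of size $2$, and all but at most $\rho^3n^{k-3}$ edges of $\F_i$ contain a member of $\Sf_i$.
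\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thmfree}]
Combine Lemma~\ref{lemglue} with Theorem~\ref{thmKP}(a) for $k=n^4$, where $\rho\le160s\log_2n$. This gives the first statement. If $n\ge5s^2$ and $n$ is large, then it applies and yields $\gamma\le\frac45+O(n^{-1/2}\log^3n)\le1$.
\end{proof}

\section{Balanced random matchings}\label{secbal}

In this section and the next, $n$ is sufficiently large and $L=\log n$. For a matching $\M$ and a function $f$ we write $f(\M)=\sum_{x\in\M}f(x)$. The Euclidean norm is denoted by $|\cdot|$.

\begin{thm}\label{thmbal}
There is a constant $C_1$ such that the following holds for all $k$ and $N$. Let $\Psi:[n]^k\to\R^N$ satisfy $|\Psi(x)|\le1$ for all $x$. Then there is a random ordered perfect matching $\M=(x^1,\ldots,x^n)$ with these properties.
\begin{enumerate}
\item Each $x^a$ is uniform in $[n]^k$, and $(x^1,x^2)$ is a uniform ordered pair of disjoint edges.
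\item For each fixed $\theta\in\R^N$, with probability at least $1-n^{-30}$,
\[
|\langle\theta,\Psi(\M)-\mu(\Psi)\rangle|\le C_1L^2|\theta|.
\]
\item For each fixed $g:[n]^k\to[0,1]$, with probability at least $1-n^{-30}$,
\[
\big|\sqrt{g(\M)}-\sqrt{\mu(g)}\big|\le C_1L.
\]
\end{enumerate}
\end{thm}

Related results for perfect matchings in edge-coloured graphs, with errors depending on the number of colours, can be found in \cite{HST}.

A \emph{box of side $b$} is a product $B=X_1\times\dots\times X_k$ with all $|X_j|=b$. Put $\mu_B(f)=b\,\E_{x\in B}f(x)$. To form a \emph{random split} $(B',B'')$ of $B$, choose independent uniform subsets $Y_j\subset X_j$ of size $\lfloor b/2\rfloor$, and put $B'=\prod Y_j$ and $B''=\prod(X_j\setminus Y_j)$. We shall reach a perfect matching by repeated splitting. The key point is that the first-order errors of $B'$ and $B''$ cancel, so the error of one split is bounded independently of $b$ and $k$.

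\begin{lem}\label{lemsplit}
Let $q\ge2$, and let $(B',B'')$ be a random split of a box $B$ of side $b\ge144q$. For each $f:B\to\R^N$, with probability at least $1-e^{-q}$,
\[
|\mu_{B'}(f)+\mu_{B''}(f)-\mu_B(f)|\le200q\big(\E_{x\in B}|f(x)|^2\big)^{1/2}.
\]
\end{lem}
\begin{proof}
Identify $B$ with $[b]^k$, and put $X=\mu_{B'}(f)+\mu_{B''}(f)-\mu_B(f)$. We show that $\|X\|_q\le72q\|f\|$ for real-valued $f$. The same bound for vector-valued $f$ follows from the triangle inequality in $L^{q/2}$, applied to the squares of the coordinates of $X$. Markov's inequality then gives the lemma, since $72e<200$.

Put $p=\lfloor b/2\rfloor/b\in[\frac13,\frac12]$ and $\xi_j=\one_{Y_j}-p$. Then
\[
\mu_{B'}(f)=bp\,\E_xf(x)\prod_j\Big(1+\frac{\xi_j(x_j)}p\Big),\qquad
\mu_{B''}(f)=b(1-p)\,\E_xf(x)\prod_j\Big(1-\frac{\xi_j(x_j)}{1-p}\Big).
\]
Expand the products. The constant terms add up to $\mu_B(f)$ and the linear terms cancel. Since each $\xi_j$ has mean zero on $[b]$, what remains is
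\[
X=b\sum_{d\ge2}c_dQ_d(\xi),\qquad Q_d(\xi)=\sum_{|S|=d}\E_xf_S(x)\prod_{j\in S}\xi_j(x_j),
\]
where $c_d=p^{1-d}+(-1)^d(1-p)^{1-d}$. Note that $|c_d|\le3^d$.

Take independent standard Gaussian vectors $G_1,\ldots,G_k\in\R^b$, and realize $Y_j$ as the set of positions of the $pb$ largest entries of $G_j$. By symmetry, $\E[G_j\mid Y_j]$ takes one fixed value on $Y_j$ and another on its complement. Its entries add up to zero, because the sum of the entries of $G_j$ is independent of their differences. Thus $\E[G_j\mid Y_j]=\kappa\xi_j$ for some number $\kappa$. Comparing the $pb$ largest entries with the maxima of $pb$ disjoint pairs of entries, we get
\[
\kappa\,pb(1-p)=\E\sum_{a\in Y_j}G_j(a)\ge\frac{pb}{\sqrt\pi},
\]
so $\kappa\ge1/2$. By independence, $Q_d(\xi)=\kappa^{-d}\,\E[Q_d(G)\mid Y_1,\ldots,Y_k]$.

Now $Q_d(G)$ is a multilinear polynomial of degree $d$ in independent standard Gaussians, and $\E Q_d(G)^2=b^{-d}\sum_{|S|=d}\|f_S\|^2\le b^{-d}\|f\|^2$. The hypercontractive inequality \cite[Chapters 9 and 11]{OD} states that any such polynomial $Q$ satisfies $\|Q\|_q\le(q-1)^{d/2}\|Q\|_2$. Together with Jensen's inequality, this gives
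\[
\|X\|_q\le b\sum_{d\ge2}\big(6\sqrt{q/b}\big)^d\|f\|\le72q\|f\|.\qedhere
\]
\end{proof}

If the boxes were split independently, their errors would add up to about $\sqrt n$. We make them cancel by means of the following form of Banaszczyk's vector balancing theorem.

\begin{thm}[Bansal, Dadush, Garg, Lovett \cite{BDGL}]\label{thmGS}
For any vectors $v_1,\ldots,v_m$ of Euclidean norm at most $1$, there is a random $\varepsilon\in\{-1,1\}^m$ such that $\E\exp\langle\theta,\sum_i\varepsilon_iv_i\rangle\le\exp(20|\theta|^2)$ for every vector $\theta$.
\end{thm}

Given arbitrary vectors $v_i$, put $V=\max\{1,|v_1|,\ldots,|v_m|\}$. Apply the theorem to the vectors $(v_i/V,e_i)/\sqrt2$, where $e_1,\ldots,e_m$ is the standard basis of $\R^m$, and multiply $\varepsilon$ by an independent uniform sign. We obtain signs with $\E\varepsilon_i=0$ such that, for all $\theta$ and all $y\in\R^m$,
\begin{equation}\label{eqsigns}
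\E\exp\Big\langle\theta,\sum_i\varepsilon_iv_i\Big\rangle\le e^{40V^2|\theta|^2},\qquad
\E\exp\Big(\sum_i\varepsilon_iy_i\Big)\le e^{40|y|^2}.
\end{equation}
The idea of appending the $e_i$ comes from \cite{HSSZ}. The repeated halving of a large sample, used below, is the transference principle of discrepancy theory (see \cite{ABN}). Bansal and Jiang \cite{BJ} used it with subgaussian signs.

\begin{proof}[Proof of Theorem~\ref{thmbal}]
Put $q=\lceil40L\rceil$ and choose $h$ with $n^5\le2^h<2n^5$. We maintain an ordered list of boxes whose vertex sets partition the vertices, starting with the single box $[n]^k$. The list is refined in rounds.

If all sides are at least $144q$, the round is a \emph{splitting round}, and a \emph{candidate} for a box is a random split of it. Otherwise the round is \emph{final}, and a candidate is a uniform ordered perfect matching of the box, viewed as a list of boxes of side $1$. After $i$ splitting rounds all sides equal $\lfloor n/2^i\rfloor$ or $\lceil n/2^i\rceil$. So there are $O(L)$ rounds, the sides at the start of the final round lie between $72q$ and $144q$, and at most $n$ boxes are processed in total. For a candidate $\omega$ of $B$, put $\mu_\omega=\sum_{B'\in\omega}\mu_{B'}$. By symmetry, $\E\mu_\omega=\mu_B$.

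In each round we draw $2^h$ independent candidates for every box, and perform steps $t=h,h-1,\ldots,1$. Before step $t$, each box has $2^t$ surviving candidates, which we divide into pairs. Let $(\omega_i^+,\omega_i^-)$ be all these pairs, over all boxes. Choose signs as in \eqref{eqsigns} for the vectors
\[
v_i=\mu_{\omega_i^+}(\Psi)-\mu_{\omega_i^-}(\Psi).
\]
Keep $\omega_i^+$ if $\varepsilon_i=1$, and keep $\omega_i^-$ otherwise. After step $1$, replace each box by its only surviving candidate. The final round produces $\M$.

\medskip
1. At each step a surviving candidate is kept with conditional probability $1/2$. Hence, given the earlier rounds, the winner for any one box has the law of a single random candidate. By induction, the box in any given position of the list is uniform among the boxes of its side. In the final round it receives a uniform ordered perfect matching. As $x^1$ and $x^2$ come from the same box, property 1 follows.

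\medskip
For the other two properties, fix a function $f$ with $|f|\le1$ and consider one round. Let $S=\sum_B\mu_B(f)$ at its start. Let $S_t=2^{-t}\sum_\omega\mu_\omega(f)$, summed over all survivors at the moment when each box has $2^t$ of them. Thus $S_0$ is the value of $S$ for the next round, or $f(\M)$ if the round is final. The variable $S_h$ is an average of $2^h$ independent variables in $[-n,n]$ with mean $S$. By Hoeffding's inequality,
\begin{equation}\label{eqsample}
|S_h-S|\le1/n
\end{equation}
with probability at least $1-2e^{-n/2}$. At step $t$ we have
\begin{equation}\label{eqstep}
S_{t-1}-S_t=2^{-t}\sum_i\varepsilon_iy_i,\qquad y_i=\mu_{\omega_i^+}(f)-\mu_{\omega_i^-}(f).
\end{equation}

\medskip
2. Assume $|\theta|=1$ and take $f=\langle\theta,\Psi\rangle$. Apply Lemma~\ref{lemsplit} to $\Psi$ and to each of the at most $2n^6$ candidates in the splitting rounds. With probability at least $1-2n^{-34}$, we have $V\le400q$ at every step of these rounds. In the final round this bound holds trivially.

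Let $Y$ be the sum of the increments \eqref{eqstep} over all steps, in all rounds, at which $V\le400q$. The value of $V$ is known before the signs are chosen. So we may apply the first bound in \eqref{eqsigns} conditionally, step by step. Since there are $O(L)$ rounds and $\sum_t4^{-t}<1$, we get $\E e^{\lambda Y}\le\exp(O(L^3)\lambda^2)$ for all real $\lambda$. Therefore $|Y|=O(L^2)$ with probability at least $1-n^{-31}$. Together with \eqref{eqsample}, this proves property 2.

\medskip
3. Take $f=g$. There are $O(L^2)$ steps in total. With probability at least $1-n^{-30}$, the following all hold: \eqref{eqsample} in every round; the bound of Lemma~\ref{lemsplit} for $g$ and every candidate in a splitting round; and, by the second bound in \eqref{eqsigns},
\[
|S_{t-1}-S_t|=O\big(2^{-t}\sqrt L\,|y|\big)
\]
at every step. We work on this event. We use the elementary fact that, for nonnegative numbers, $|u^2-v^2|\le av+b^2$ implies $|u-v|\le a+b$.

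Consider a splitting round with smallest side $b$. Since $\E_{x\in B}g(x)^2\le\mu_B(g)/b$, at step $t$ we have $|y|^2\le2^t(400q)^2S/b$. Summing over $t$ gives $|S_0-S|\le1/n+O(L^{3/2}\sqrt{S/b})$, and so
\[
|\sqrt{S_0}-\sqrt S|\le n^{-1/2}+O(L^{3/2}b^{-1/2}).
\]
The values of $b$ decrease geometrically and stay at least $144q$. Hence these errors add up to $O(L)$.

In the final round $0\le\mu_\omega(g)\le144q$, so $|y|^2\le144q\cdot2^tS_t$ at step $t$. Hence $|\sqrt{S_{t-1}}-\sqrt{S_t}|=O(2^{-t/2}L)$, while $|\sqrt{S_h}-\sqrt S|\le n^{-1/2}$. These errors also add up to $O(L)$.
\end{proof}

\section{Hall's condition: proof of Theorem~\ref{thmmain}}\label{sechall}

Write $\F_I=\bigcup_{i\in I}\F_i$. By Hall's theorem, a perfect matching $\M$ contains a rainbow matching if $|\M\cap\F_I|\ge|I|$ for all $I\subset[s]$. We deduce these exponentially many inequalities from polynomially many estimates of the kind given by Theorem~\ref{thmbal}. The surplus $2$ and the families $\G_j$ in the next lemma are needed only in Section~\ref{secstab}.

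\begin{lem}\label{lemhall}
There is a constant $C_2$ with the following property. Let $t,r\in[n]$ and $c\ge C_2L^3$. Let $\F_1,\ldots,\F_t,\G_1,\ldots,\G_r\subset[n]^k$, where $\mu(\F_i)\ge i+c$ for all $i$. Then there is a random ordered perfect matching $\M$ that has property 1 of Theorem~\ref{thmbal} and, with probability at least $1-n^{-27}$, satisfies
\begin{align}
|\M\cap\F_I|&\ge|I|+2&&\text{for all nonempty }I\subset[t],\label{eqhall}\\
\big||\M\cap\G_j|-\mu(\G_j)\big|&\le2C_1L^2\sqrt r&&\text{for all }j\in[r].\label{eqextra}
\end{align}
\end{lem}
\begin{proof}
We run a fractional greedy algorithm, in which $\F_i$ takes one unit of mass, spread proportionally over the part of $\F_i$ that is still free. Formally, for $i=1,\ldots,t$ define
\[
u_i=\one_{\F_i}\Big(1-\sum_{j<i}a_j\Big),\qquad y_i=\mu(u_i),\qquad a_i=u_i/y_i,
\]
and put $a_{ij}=(1-\one_{\F_i})a_j$ for $j<i$. By induction on $i$, we have
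\begin{equation}\label{eqy}
y_i=\mu(\F_i)-(i-1)+\sum_{j<i}\mu(a_{ij})\ge c+\sum_{j<i}\mu(a_{ij}),
\end{equation}
and therefore $0\le a_i\le1/c$, $\mu(a_i)=1$ and $\sum_{j\le i}a_j\le1$.

Put $\ell=\lceil\log_2n\rceil+1$. The dyadic intervals $\{(z-1)2^v+1,\ldots,z2^v\}$ contained in $[t]$ have at most $\ell$ different lengths. Let $\Psi$ have a coordinate $(2\ell)^{-1/2}\sum_{j\in J}a_j$ for each such interval $J$, and a coordinate $(2r)^{-1/2}\one_{\G_j}$ for each $j\in[r]$. The intervals of one length are disjoint, so they contribute at most $1/(2\ell)$ to $|\Psi(x)|^2$. Thus $|\Psi(x)|\le1$, and we take $\M$ from Theorem~\ref{thmbal}.

Property 2 gives \eqref{eqextra}. Each $[i-1]$ is a disjoint union of at most $\ell$ dyadic intervals, so $\sum_{j<i}a_j=\langle\theta,\Psi\rangle$ for some $\theta$ with $|\theta|\le\sqrt2\,\ell$. If $C_2$ is large, property 2 therefore also gives
\begin{equation}\label{eqprefix}
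\sum_{j<i}a_j(\M)\ge i-1-c/4.
\end{equation}
Next, let $h$ be one of the functions $a_i$ or $a_{ij}$. Property 3 for $g=ch$ gives $|\sqrt{h(\M)}-\sqrt{\mu(h)}|\le C_1L/\sqrt c\le1/10$. As $\mu(h)\le1$, we get $|h(\M)-\mu(h)|\le1/4$. In particular,
\begin{equation}\label{eqsingle}
a_i(\M)\ge\tfrac34,\qquad a_{ij}(\M)\le\mu(a_{ij})+\tfrac14\le1+\tfrac14\mu(a_{ij}).
\end{equation}
We have used fewer than $n^3$ estimates, so they all hold with probability at least $1-n^{-27}$.

It remains to derive \eqref{eqhall}. Let $i=\max I$. At every edge we have
\[
\one_{\F_I}\ge y_ia_i+\sum_{j<i}a_j-\sum_{j\in[i]\setminus I}a_{ij}.
\]
Indeed, the right-hand side equals $1$ on $\F_i$, and equals $\sum_{j\in I\setminus\{i\}}a_j$ outside $\F_i$. Summing over $\M$ and using \eqref{eqy}--\eqref{eqsingle}, we obtain
\[
|\M\cap\F_I|\ge\frac34y_i+\Big(i-1-\frac c4\Big)-\Big(i-|I|+\frac14y_i\Big)\ge|I|-1+\frac c4\ge|I|+2.\qedhere
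\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Since $\gamma\le n$, we may assume that $n$ is large. Lemma~\ref{lemhall} with $t=s$ and Hall's theorem give $\gamma\le1+C_2\log^3n$. This is $O(s^2/n)$ for $s>n^{2/3}$, while for $s\le n^{2/3}$ we have $\gamma=O(s^2/n)$ by Theorem~\ref{thmfree}. The bound $\gamma=O(\log^3s)$ follows from $\gamma=O(\log^3n)$ when $n\le s^2$, and from $\gamma=O(s^2/n)$ otherwise.
\end{proof}

\section{Stability: proof of Theorem~\ref{thmtrunc}}\label{secstab}

Put $r=r(s)=\lceil C_3\log^4s\rceil$, where $C_3$ is a large constant. The theorem will follow from two applications of the next lemma.

\begin{lem}\label{lemstab}
Let $s$ be sufficiently large, $n\ge s$ and $k\le n^2$. Suppose that $\F_1,\ldots,\F_s\subset[n]^k$ are cross-dependent and $\min\{s-1,i+r\}\le\mu(\F_i)\le s+1$ for all $i$. Then there is a union $\Hh$ of $s-1$ hyperplanes such that $\mu(\F_i\setminus\Hh)\le s^{-2}$ for all $i$.
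\end{lem}

The plan of this section follows \cite{KP}, including the separate treatment of $n\ge s^5$, the switching of two edges and the removal of an edge outside $\Hh$. The averaging over the largest families comes from \cite{KK}. The gain is due to Lemma~\ref{lemhall}. The last part of the proof is a crude form of the Friedgut--Kalai--Naor theorem \cite{FKN}; compare \cite{JOW}.

\begin{proof}
\textbf{Case 1:} $n\ge s^5$. Apply Theorem~\ref{thmKP}(b), noting that $\rho\le96n^{1/5}\log_2n$. For each $i$ with $\emptyset\notin\Sf_i$, let $A_i$ be the set of vertices that are singletons in $\Sf_i$. The edges of $\F_i$ that miss $A_i$ have mass at most $4s^2/n+\rho^3/n^2\le s^{-2}$. Hence $|A_i|\ge\min\{s-1,i\}$.

The sets $A_i$ have no system of distinct representatives, since it could be completed by empty sets to disjoint representatives of all the $\Sf_i$. So $|\bigcup_{i\in I}A_i|<|I|$ for some set $I$ of these indices. For $i=\max I$ we get $\min\{s-1,i\}<|I|\le i$, which forces $I=[s]$ and $|\bigcup_iA_i|=s-1$. Let $\Hh$ be the union of the hyperplanes through these vertices.

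\medskip
\textbf{Case 2:} $n<s^5$. Now $L\le5\log s$, so for large $C_3$ we have $r-1\ge C_2L^3$ and $2C_1L^2\sqrt r+2\le r/3$. Put $J=[s]\setminus[s-r]$. Apply Lemma~\ref{lemhall} with $t=s-r$ and $c=r-1$, taking the $\F_j$, $j\in J$, as the additional families. Call $\M$ \emph{good} if \eqref{eqhall} and \eqref{eqextra} hold. Put
\[
\U=\F_{[s]},\qquad\U_0=\bigcap_{j\in J}\F_j,\qquad\zeta_j=|\M\cap\F_j|-(s-1),\qquad Z=\sum_{j\in J}\zeta_j.
\]

Let $\M$ be good. Then $|\zeta_j|\le r/3$ for $j\in J$. By cross-dependence, $|\M\cap\F_I|<|I|$ for some $I$, and $I$ meets $J$ by \eqref{eqhall}. Put $d=s-|I|$. For $j\in I\cap J$ we have $\zeta_j\le-d$, so $d\le r/3$. At most $d$ elements of $J$ lie outside $I$, and hence
\[
Z\le-d(r-d)+dr/3\le-dr/3.
\]
Thus $Z\le0$. If $Z=0$, then $I=[s]$ and all $\zeta_j$, $j\in J$, vanish. In that case
\begin{equation}\label{eqtrace}
\M\cap\U=\M\cap\U_0\qquad\text{and}\qquad|\M\cap\U|=s-1.
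\end{equation}

The variable $Z$ is an integer, $Z\le n^2$ always, and $\E Z\ge0$ by property 1. So the probability that $\M$ is good and $Z<0$ is at most $n^2\cdot n^{-27}$. We conclude that, with probability at least $1-n^{-24}$, the matching $\M$ is good and satisfies \eqref{eqtrace}. By property 1 again,
\begin{equation}\label{eqU}
s-1\le\mu(\U)\le s-1+n^{-23},\qquad\Pp_x[x\in\U\setminus\U_0]\le n^{-24}.
\end{equation}

We now show that $f=\one_\U$ is close to a function of one coordinate. Fix $P\subset[k]$. Exchange the coordinates from $P$ between $x^1$ and $x^2$. This gives edges $y^1,y^2$ and a new perfect matching $\M'$. Put
\[
\Delta=f(y^1)+f(y^2)-f(x^1)-f(x^2).
\]
The exchange is an involution on ordered pairs of disjoint edges. So $y^1$ and $y^2$ are uniform, and $\Delta$ is symmetrically distributed.

Suppose that $\M$ is good, \eqref{eqtrace} holds, $y^1,y^2\notin\U\setminus\U_0$ and $\Delta>0$. Then $\M'$ has at least $s$ edges in $\U_0$, so it satisfies Hall's condition for every $I$ that meets $J$. By \eqref{eqhall}, it does so for all other $I$ as well. This contradicts cross-dependence. Hence $\Pp[\Delta>0]\le3n^{-24}$, and $\E\Delta^2\le24n^{-24}$.

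Write $f=\E f+u+v+w$. Here $u$ is the sum of the $f_S$ over nonempty $S\subset P$, $v$ is the sum over nonempty $S\subset[k]\setminus P$, and $w$ is the sum over the remaining nonempty sets, which we call \emph{mixed}. By \eqref{eqcorr},
\[
\E\Delta^2=4\sum_S\big(1-\tau^{|S\cap P|}\big)\big(1-\tau^{|S\setminus P|}\big)\|f_S\|^2\ge\|w\|^2,
\]
so $\|w\|\le5n^{-12}$. Since $f^2=f$, we have
\[
(\E f+u+v)^2=f-w(2f-w).
\]
The functions $\E f+u$ and $\E f+v$ are conditional expectations of $f$, so $|2f-w|=|f+\E f+u+v|\le3$. Project the last identity onto the mixed components. The left-hand side becomes $2uv$, and we get $2\|u\|\|v\|\le4\|w\|$. Therefore $\min\{\|u\|^2,\|v\|^2\}+\|w\|^2\le\delta:=11n^{-12}$. In other words, for every $P$,
\[
\sum_{S\not\subset P}\|f_S\|^2\le\delta\qquad\text{or}\qquad\sum_{S\cap P\ne\emptyset}\|f_S\|^2\le\delta.
\]

Let $j\in[k]$ be the least index such that the first alternative holds for $P=[j]$. Then the second holds for $P=[j-1]$, trivially so if $j=1$. Thus $\|f-\E[f\mid x_j]\|^2\le2\delta$. The family $\Hh=\{x:\E[f\mid x_j]\ge1/2\}$ is a union of pairwise disjoint hyperplanes, and $\mu(\U\triangle\Hh)\le8\delta n\le s^{-2}$. By \eqref{eqU}, the number of these hyperplanes is $s-1$.
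\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmtrunc}]
Suppose that $\F_1,\ldots,\F_s$ are cross-dependent and
\[
\mu(\F_i)>\min\{s-1,\ i+\beta+r+1\}.
\]
After deleting edges, we may also assume that $\mu(\F_i)\le s$. Put $p=(1-1/n)^{k-1}$, so that $\beta=(s-1)(1-p)$. If $p\le1/s$, then all the masses exceed $s-1$. This is impossible, because the constant sequence $(s-1)n^{k-1}$ is satisfying for $s>470$ \cite{KK}. So $p>1/s$, which gives $k\le1+n\log s\le(n-1)^2$.

Take $\Hh$ from Lemma~\ref{lemstab}. Since $\mu(\F_s)>s-1\ge\mu(\Hh)$, there is an edge $x\in\F_s\setminus\Hh$. The edges disjoint from $x$ form a box $B$ of side $n-1$, and $\mu_B(\F)=\mu(\F\cap B)/p$ for every family $\F$. None of the $s-1$ hyperplanes contains $x$, so each has mass exactly $1-p$ outside $B$. Thus $\mu(\Hh\setminus B)\le\beta$, and
\[
\mu(\F_i\cap B)\ge\mu(\F_i)-s^{-2}-\beta\ge\min\{(s-1)p,\ i+r+1\}-s^{-2}.
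\]
Also $\mu_B(\F_i)\le\mu_B(\Hh)+s^{-2}/p$. As $s^{-2}/p<1/2$, we get
\[
\min\{s-\tfrac32,\ i+r\}\le\mu_B(\F_i)\le s.
\]
The families $\F_1\cap B,\ldots,\F_{s-1}\cap B$ are cross-dependent, since $x$ would complete any rainbow matching for them. So Lemma~\ref{lemstab} applies inside $B$, with $n-1$ and $s-1$ in place of $n$ and $s$. It gives $\mu_B(\F_{s-1})\le s-2+(s-1)^{-2}<s-\frac32$, a contradiction.
\end{proof}

\section{A short proof for small $k$}\label{secsmall}

When $k$ is small compared to $\log s$, we can improve Theorem~\ref{thmmain} by iterated rounding, in the manner of Karmarkar and Karp \cite{KaKa} and Bohus \cite{B}.

\begin{thm}\label{thmsmall}
For all $n,s,k$ we have $\gamma=O(k^2\log s)$.
\end{thm}
\begin{proof}
By Theorem~\ref{thmmain} and the bound $\gamma\le n$, we may assume that $k\le n\le s^2$. Put $R=\lfloor\log_{4/3}((k+1)n)\rfloor+1$ and $D=4kR$. We show that families with $\mu(\F_i)\ge i+kD$ have a rainbow matching. Shifting within the parts preserves sizes and cross-dependence \cite{AH}, so we may assume that each $\F_i$ is closed under decreasing coordinates.

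The family $\F_i^-=\{x\in[n]^k:x+(D,\ldots,D)\in\F_i\}$ has mass at least $\mu(\F_i)-kD\ge i$. Choose greedily subfamilies $\mathcal A_i\subset\F_i^-$ of size $n^{k-1}$, no two of which share an edge. Give each of their edges weight $n^{1-k}$, and all other edges weight $0$. Then every $\mathcal A_i$ has weight $1$, and every hyperplane has weight at most $1$.

We round the weights using a standard fact about vertices of polytopes. Given $m$ linear forms, one can change the fractional weights within $[0,1]$ so that the forms keep their values and at most $m$ weights remain fractional. First apply this to the weights of all the $\mathcal A_i$ and all the hyperplanes. At most $(k+1)n$ fractional edges remain.

Now suppose that there are $m>0$ fractional edges. For each $j\in[k]$, sort them by the $j$-th coordinate, and cut the list into $\lfloor m/(4k)\rfloor$ consecutive groups of size $4k$ and a shorter remainder. Preserve the weights of all the full groups, and of those $\mathcal A_i$ that contain a fractional edge. Each such $\mathcal A_i$ contains at least two, so we use at most $m/4+m/2$ forms. Thus at most $3m/4$ fractional edges remain, and the weight of each set $\{x:x_j\le t\}$ changes by at most $4k$.

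After at most $R$ repetitions, all weights are $0$ or $1$. We obtain edges $x^i\in\mathcal A_i$ with $|\{i:x^i_j\le t\}|\le t+D$ for all $j$ and $t$. Let $y^i_j$ be the rank of $x^i_j$ among $x^1_j,\ldots,x^s_j$ in increasing order, with ties broken arbitrarily. The edges $y^1,\ldots,y^s$ are pairwise disjoint. Moreover, $y^i_j\le x^i_j+D$ for all $j$, so $y^i\in\F_i$.
\end{proof}

\section{Discussion}

For $C\sqrt n\le s<n$ we have shown that
\[
1+\tfrac1{400}<\gamma\le C\min\{\log^3s,\ k^2\log s\}.
\]
We did not optimize the constant $1/400$, and our construction does not make $\gamma$ grow. So the following weakening of Conjecture~\ref{conj} remains open, already for $k=2$.

\begin{pro}
Is there an absolute constant $C$ such that $f_i=(i+C)n^{k-1}$ is always satisfying?
\end{pro}

The same question can be asked about the term $C\log^4s$ in Theorem~\ref{thmtrunc}.

When $n$ is much larger than $s^2$, only a constant factor is unknown. If $s\to\infty$ and $n\ge s^2$, then $\gamma n/s^2$ lies between $1/4-o(1)$ and $4+o(1)$, uniformly in $k$.

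\begin{pro}
Find the asymptotic value of $\gamma n/s^2$, as a function of $k$, when $s\to\infty$ and $n/s^2\to\infty$.
\end{pro}

\end{document}
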